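\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\mult}{mult}

\title[Twisted Hurwitz numbers via cyclic words]{Twisted Hurwitz numbers: The tropical correspondence via cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisted Hurwitz numbers count factorisations in the symmetric group which encode branched coverings by possibly non-orientable surfaces. Hahn and Markwig proved that they equal a weighted count of tropical covers with an involution. In this paper, we give a short proof of their correspondence theorem from the definitions, for every genus and all ramification profiles. One identity between cyclic words takes the place of the twisted cut-and-join theorem, and a count of edge labellings produces the tropical multiplicity without any analysis of automorphisms.
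\end{abstract}

\maketitle

\section{Introduction}

A Hurwitz number records how many branched covers of a Riemann surface have prescribed ramification. Passing to monodromy turns it into a count of factorisations of a permutation. Tropical geometry sorts these factorisations by a weighted graph, which shows how the cycles split and merge as the factors are multiplied in. A \emph{correspondence theorem} of this kind says how many factorisations belong to each graph.

\subsection{Hurwitz numbers and tropical covers}
For classical double Hurwitz numbers, the correspondence theorem is due to Cavalieri, Johnson and Markwig \cite{CJM10}. It led to a graphical proof of the piecewise polynomiality found by Goulden, Jackson and Vakil \cite{GJV05}, and to wall-crossing formulae in every genus \cite{CJM11}.

\subsection{Twisted Hurwitz numbers}
Chapuy and Do\l\k{e}ga \cite{CD22} introduced a one-parameter deformation of Hurwitz numbers which takes non-orientable surfaces into account. For the parameter value $1$, Burman and Fesler \cite{BF24} found a description by factorisations in $\mathbb{S}_{2n}$ and named the resulting invariants \emph{twisted Hurwitz numbers}. Hahn and Markwig defined the double version $\tilde h_g(\mu,\nu)$ and a tropical counterpart, and proved in \cite[Theorem 22]{HM24a} that
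\[
\tilde h_g(\mu,\nu)=\tilde h_g^{\trop}(\mu,\nu).
\]
This equality underlies their results on polynomiality and wall-crossing, as well as the Fock space formula in \cite{HM24b}. Fesler, Hahn, Karev and Markwig \cite{FHKM25} extended it to all values of the parameter, using a cut-and-join recursion derived in a refined Jucys--Murphy formalism.

The proof in \cite{HM24a} has three ingredients. The first is the twisted cut-and-join analysis, with its numbers of transpositions, which is imported from \cite[Theorem 2.12]{BF24}. The second is a formula for the number of initial permutations. The third is a description of the automorphisms of a twisted tropical cover. It is needed to cancel the overcounting that occurs at ends of equal weight, at cuts into equal parts and at $4$-valent vertices.

\subsection{A proof by cyclic words}
We keep the plan of \cite{CJM10,HM24a}, which is to attach a graph to each factorisation and to count the fibres from left to right. Two changes allow us to dispense with the three ingredients above.

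First, we work with the cycles themselves, written as words. A twisted step concatenates two words, splits a word, or reverses a segment of a word. All three cases follow in a few lines from the rule for multiplying a cycle by a transposition. Second, we count factorisations \emph{together with an isomorphism} from a fixed cover to their graph. This amounts to writing a cycle on each edge of the cover. The number of choices at a branch point then depends only on the incoming weights and the valence, and equal weights need no separate treatment. We divide by the order of the automorphism group once, and never have to determine this group. The proof relies on no outside result.

The three cases are those of \cite{BF24}, and the graph of a factorisation is that of \cite[Construction 16]{HM24a}. The operations on words are known in the theory of genome rearrangements as fusion, fission and reversal. In particular, Meidanis and Dias \cite{MD00} describe a chromosome by a mirror pair of cycles and a reversal by a product with two transpositions; see also \cite{BEF14}. Removing automorphisms by adding labels is a standard device in enumeration. Our contribution is the short proof obtained by combining these ideas.

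Sections \ref{sec-twisted} and \ref{sec-tropical} contain the definitions of the two sides. The whole proof is in Section \ref{sec-corr}.

\section{Twisted double Hurwitz numbers}\label{sec-twisted}

In this section, we recall the factorisation problem. Throughout the paper, we fix $g\ge0$ and partitions $\mu,\nu$ of $n>0$, and we put
\[
b=g-1+\ell(\mu)+\ell(\nu)\ge1.
\]
Permutations are composed from right to left, and fixed points count as cycles of length one.

Let $\tau=(1\;\;n+1)\cdots(n\;\;2n)\in\mathbb{S}_{2n}$. We call $1,\dots,2n$ \emph{letters} and write $\bar x=\tau(x)$. A \emph{word} $u=x_1\cdots x_k$ is a sequence of distinct letters, and $(u)$ denotes the cycle $(x_1\,\cdots\,x_k)$. The \emph{mirror images} of a word, a cycle and a permutation are
\[
u^*=\bar x_k\cdots\bar x_1,\qquad (u)^*=(u^*),\qquad \rho^*=\tau\rho^{-1}\tau.
\]
Mirroring reverses products of words and of permutations. The cycles of $\rho^*$ are the mirror images of the cycles of $\rho$.

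Let $B_n^\sim$ be the set of $\rho\in\mathbb{S}_{2n}$ such that $\rho^*=\rho$ and $c^*\ne c$ for every cycle $c$ of $\rho$. In other words, the cycles of $\rho$ come in pairs of disjoint cycles $c,c^*$. A transposition $\eta=(x\;y)$ is called \emph{admissible} if $y\neq\bar x$, or equivalently if $\eta$ differs from $\eta^*=\tau\eta\tau=(\bar x\;\bar y)$. Finally, $2\mu$ is the partition in which each part of $\mu$ is listed twice.

\begin{definition}[Twisted double Hurwitz numbers, {\cite[Definition 4]{HM24a}}]\label{def-hurwitz}
Let $C_g(\mu,\nu)$ be the set of tuples $(\sigma_1,\eta_1,\dots,\eta_b,\sigma_2)$ in $\mathbb{S}_{2n}$ with the following properties:
\begin{enumerate}
\item $\sigma_1\in B_n^\sim$, and the $\eta_i$ are admissible transpositions;
\item $\sigma_2=\eta_b\cdots\eta_1\,\sigma_1\,\eta_1^*\cdots\eta_b^*$;
\item $\sigma_1$ has cycle type $2\mu$ and $\sigma_2$ has cycle type $2\nu$;
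\item the group $\langle\sigma_1,\eta_1,\dots,\eta_b,\eta_1^*,\dots,\eta_b^*\rangle$ is transitive on the letters.
\end{enumerate}
The \emph{twisted double Hurwitz number} is
\[
\tilde h_g(\mu,\nu)=\frac{|C_g(\mu,\nu)|}{(2n)!!},\qquad\text{where }(2n)!!=2n(2n-2)\cdots2.
\]
\end{definition}

\section{Twisted tropical covers and their multiplicities}\label{sec-tropical}

We now recall the tropical side from \cite[Section 3]{HM24a}. Fix \emph{branch points} $p_1<\dots<p_b$ in $\mathbb{R}$.

A \emph{tropical cover} $\pi\colon\Gamma\to\mathbb{R}$ is a continuous map from a finite connected metric graph, whose unbounded edges are called \emph{ends}. On each edge $e$ it is affine, and it stretches lengths by a positive integer $\omega(e)$, the \emph{weight} of $e$. We direct all edges from left to right. At each vertex, the incoming and the outgoing weights are required to have the same sum. The length of an edge is determined by its image and its weight, so we will not mention lengths of edges again.

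\begin{definition}[Twisted tropical covers]\label{def-cover}
A \emph{twisted tropical cover of type $(g,\mu,\nu)$} is a tropical cover $\pi\colon\Gamma\to\mathbb{R}$ together with an involution $\iota$ of the metric graph $\Gamma$, such that $\pi\circ\iota=\pi$ and:
\begin{enumerate}
\item all vertices lie over branch points, and over each $p_i$ there are either two $3$-valent vertices or one $4$-valent vertex;
\item the four edges at a $4$-valent vertex $V$ have a common weight $\omega_V$;
\item the fixed points of $\iota$ are precisely the $4$-valent vertices;
\item the weights of the left ends form $2\mu$, and those of the right ends form $2\nu$.
\end{enumerate}
An \emph{isomorphism} of twisted tropical covers is an isomorphism of metric graphs which commutes with the maps to $\mathbb{R}$ and with the involutions. We write $\Aut(\pi)$ for the automorphism group.
\end{definition}

Thus $\iota$ groups the edges into pairs $\{e,\iota e\}$, which are the edges of the quotient $\Gamma/\iota$. By the balancing of weights, the vertices over a branch point look like one of the three pictures in Figure \ref{fig-moves}. We call them a \emph{join}, a \emph{cut} and a \emph{twist}.

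\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\begin{scope}
\foreach \s in {1,-1}{
 \draw (0,1.3*\s)--(1,0.85*\s)--(2,0.85*\s);
 \draw (0,0.4*\s)--(1,0.85*\s);
 \fill (1,0.85*\s) circle (2pt);}
\draw[dotted] (0,0)--(2,0);
\node[left] at (0,1.3) {$(u)$};
\node[left] at (0,0.4) {$(v)$};
\node[left] at (0,-0.4) {$(v)^*$};
\node[left] at (0,-1.3) {$(u)^*$};
\node[right] at (2,0.85) {$(uv)$};
\node[right] at (2,-0.85) {$(uv)^*$};
\node at (1,-2) {join};
\end{scope}
\begin{scope}[xshift=5.4cm]
\foreach \s in {1,-1}{
 \draw (0,0.85*\s)--(1,0.85*\s)--(2,1.3*\s);
 \draw (1,0.85*\s)--(2,0.4*\s);
 \fill (1,0.85*\s) circle (2pt);}
\draw[dotted] (0,0)--(2,0);
\node[right] at (2,1.3) {$(u)$};
\node[right] at (2,0.4) {$(v)$};
\node[right] at (2,-0.4) {$(v)^*$};
\node[right] at (2,-1.3) {$(u)^*$};
\node[left] at (0,0.85) {$(uv)$};
\node[left] at (0,-0.85) {$(uv)^*$};
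\node at (1,-2) {cut};
\end{scope}
\begin{scope}[xshift=10.8cm]
\draw (0,0.85)--(2,-0.85);
\draw (0,-0.85)--(2,0.85);
\fill (1,0) circle (2pt);
\draw[dotted] (0,0)--(2,0);
\node[left] at (0,0.85) {$(uv)$};
\node[left] at (0,-0.85) {$(uv)^*$};
\node[right] at (2,0.85) {$(u^*v)$};
\node[right] at (2,-0.85) {$(u^*v)^*$};
\node at (1,-2) {twist};
\end{scope}
\end{tikzpicture}
\caption{The vertices over a branch point. The involution is the reflection in the dotted line. The labels are explained in Lemma \ref{lem-moves}.}
\label{fig-moves}
\end{figure}

\begin{definition}[Tropical twisted double Hurwitz numbers, {\cite[Definition 15]{HM24a}}]\label{def-trop}
The \emph{multiplicity} of a twisted tropical cover is
\[
\mult(\pi)=\frac{2^b}{|\Aut(\pi)|}\prod_V(\omega_V-1)\prod_e\omega(e),
\]
where $V$ runs over the $4$-valent vertices of $\Gamma$ and $e$ over the bounded edges of $\Gamma/\iota$. The number $\tilde h_g^{\trop}(\mu,\nu)$ is the sum of $\mult(\pi)$ over the isomorphism classes of twisted tropical covers of type $(g,\mu,\nu)$.
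\end{definition}

\begin{remark}[Conventions]
The definitions in \cite{HM24a} also admit bounded edges of weight $0$, but a cover with such an edge has multiplicity $0$. Moreover, it makes no difference to the classes whether an equivalence of covers has to respect $\iota$. Indeed, $\pi$ determines the action of $\iota$ on the vertices, and hence on the bundles of parallel edges or ends of equal weight. Two free involutions of the edge set which act alike on these bundles are conjugate by a permutation within the bundles.
\end{remark}

\section{The Correspondence Theorem}\label{sec-corr}

In this section, we prove that the numbers of Definitions \ref{def-hurwitz} and \ref{def-trop} agree. Lemma \ref{lem-moves} describes one step of a factorisation. Construction \ref{con-graph} assembles the steps into a graph, and Lemma \ref{lem-graph} says when this graph is a twisted tropical cover. The count is carried out in Proposition \ref{prop-count}.

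Let $u$ and $v$ be non-empty words without a common letter. Let $\alpha$ be the transposition of their first letters and $\beta$ that of their last letters. Then
\begin{equation}\label{eq-basic}
\alpha\cdot(uv)=(u)(v)=(uv)\cdot\beta.
\end{equation}
Indeed, $(uv)$ and $(u)(v)$ both send the two last letters to the two first letters, in opposite ways, and they agree everywhere else.

\begin{lemma}\label{lem-moves}
Let $\rho\in B_n^\sim$, let $\eta=(x\;y)$ be admissible, and let $c$ and $d$ be the cycles of $\rho$ containing $x$ and $y$. Then $\eta\rho\eta^*$ arises from $\rho$ by the following replacements of cycles. In particular, it lies in $B_n^\sim$.
\begin{itemize}
\item \emph{Join:} if $d\ne c,c^*$, write $c=(u)$ and $d=(v)$, where $u$ starts with $x$ and $v$ with $y$. Then
\[
(u),(v)\longrightarrow(uv)\qquad\text{and}\qquad(u)^*,(v)^*\longrightarrow(uv)^*.
\]
\item \emph{Cut:} if $d=c$, write $c=(uv)$, where $u$ starts with $x$ and $v$ with $y$. Then
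\[
(uv)\longrightarrow(u),(v)\qquad\text{and}\qquad(uv)^*\longrightarrow(u)^*,(v)^*.
\]
\item \emph{Twist:} if $d=c^*$, write $c=(uv)$, where $u$ runs from $x$ to $\bar y$ and $v$ may be empty. Then
\[
(uv),(uv)^*\longrightarrow(u^*v),(u^*v)^*.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Cycles other than $c,d,c^*,d^*$ contain no letter of $\eta$ or $\eta^*$, so they are unchanged. Suppose that $d\ne c^*$. Then $c$ and $d$ are disjoint from $c^*$ and $d^*$. On the letters of $c$ and $d$, the permutation $\eta\rho\eta^*$ therefore agrees with $\eta\rho$, and \eqref{eq-basic} gives the first replacement. The second follows because $\eta\rho\eta^*$ is its own mirror image.

Suppose that $d=c^*$. Then $c^*=(u^*v^*)$, and $u^*$ runs from $y$ to $\bar x$. So $\eta$ exchanges the first letters of $uv$ and $u^*v^*$, while $\eta^*$ exchanges the last letters of $vu^*$ and $v^*u$. Using \eqref{eq-basic} twice, we obtain
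\[
\eta\cdot(uv)(u^*v^*)\cdot\eta^*=(uv\,u^*v^*)\cdot\eta^*=(vu^*\,v^*u)\cdot\eta^*=(vu^*)(v^*u)=(u^*v)(u^*v)^*.\qedhere
\]
\end{proof}

We call each arrow in Lemma \ref{lem-moves} a \emph{move} of $(\rho,\eta)$. The two sides of a move contain the same letters. A twist counts as a move even if $v$ is empty, in which case its two sides coincide.

\begin{construction}\label{con-graph}
Let $T=(\sigma_1,\eta_1,\dots,\eta_b,\sigma_2)$ satisfy conditions (1) and (2) of Definition \ref{def-hurwitz}. Put $\rho_0=\sigma_1$ and $\rho_i=\eta_i\rho_{i-1}\eta_i^*$, so that all $\rho_i$ lie in $B_n^\sim$ and $\rho_b=\sigma_2$. We build a graph $\Gamma_T$ over $\mathbb{R}$ whose edges are labelled by cycles.

Start with one left end for each cycle of $\rho_0$. For $i=1,\dots,b$, create one vertex over $p_i$ for each move of $(\rho_{i-1},\eta_i)$. The edges labelled by the left side of the move stop at this vertex, and new edges labelled by its right side start there. All other edges continue past $p_i$. The edges just to the right of $p_i$ then correspond bijectively to the cycles of $\rho_i$, and those to the right of $p_b$ become the right ends. The weight of an edge is the number of letters in its label. Mirroring permutes the cycles and the moves at each stage, so it defines an involution $\iota$ of $\Gamma_T$.
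\end{construction}

\begin{lemma}\label{lem-graph}
The graph $\Gamma_T$ is a twisted tropical cover of type $(g,\mu,\nu)$ if and only if $T\in C_g(\mu,\nu)$.
\end{lemma}

\begin{proof}
The form of the moves shows that the weights are balanced and that conditions (1)--(3) of Definition \ref{def-cover} hold; no edge is fixed, since $c\ne c^*$ for every label $c$. The weights of the ends are the cycle types of $\sigma_1$ and $\sigma_2$. It remains to show that $\Gamma_T$ is connected if and only if the group $G$ in Definition \ref{def-hurwitz}(4) is transitive.

The edges whose labels contain a given letter $x$ form a path $\gamma_x$ from left to right, and these paths cover $\Gamma_T$. The paths of $x$ and $\sigma_1(x)$ share a left end. The paths of the two letters of $\eta_i$ share a vertex over $p_i$, and so do those of $\eta_i^*$. Hence $\Gamma_T$ is connected if $G$ is transitive.

Conversely, $G$ contains every $\rho_i$, so each label lies in one $G$-orbit. If two edges enter a vertex over $p_i$, their labels are linked by $\eta_i$ or $\eta_i^*$. Thus all labels at a vertex lie in the same orbit. If $\Gamma_T$ is connected, there is only one orbit.
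\end{proof}

\begin{proposition}\label{prop-count}
Let $\pi\colon\Gamma\to\mathbb{R}$ be a twisted tropical cover of type $(g,\mu,\nu)$. Then exactly $(2n)!!\cdot\mult(\pi)$ tuples $T\in C_g(\mu,\nu)$ satisfy $\Gamma_T\cong\Gamma$.
\end{proposition}

\begin{proof}
Let $N$ be the number of pairs $(T,\varphi)$, where $T\in C_g(\mu,\nu)$ and $\varphi\colon\Gamma\to\Gamma_T$ is an isomorphism of twisted tropical covers. The number we are looking for is $N/|\Aut(\pi)|$.

Pulling back the labels along $\varphi$ turns such a pair into a \emph{labelling} of $\Gamma$. By this we mean a choice of $\rho_0\in B_n^\sim$, of admissible transpositions $\eta_1,\dots,\eta_b$, and of a cycle $c_e$ for each edge $e$, such that, with $\rho_i$ as above:
\begin{enumerate}
\item[(a)] $c_e$ has $\omega(e)$ letters, and $c_{\iota e}=c_e^*$;
\item[(b)] the left ends are labelled bijectively by the cycles of $\rho_0$;
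\item[(c)] the incoming and outgoing labels at the vertices over $p_i$ form the moves of $(\rho_{i-1},\eta_i)$.
\end{enumerate}
These conditions repeat the instructions of Construction \ref{con-graph}. So every labelling determines a tuple $T$ and a unique label-preserving isomorphism $\Gamma\to\Gamma_T$, which sends each edge to the edge with the same image in $\mathbb{R}$ and the same label. By Lemma \ref{lem-graph}, $T$ lies in $C_g(\mu,\nu)$. Hence $N$ is the number of labellings, and we count these from left to right.

\emph{The left ends.} Fix one end from each $\iota$-pair, with weights $\mu_1,\dots,\mu_{\ell(\mu)}$. Writing their labels one after another gives a word with exactly one letter from each pair $\{x,\bar x\}$. There are $(2n)!!$ such words. Each of them, split into blocks of lengths $\mu_j$, determines labels on all left ends and a permutation $\rho_0\in B_n^\sim$. The $j$-th label can be written starting from any of its $\mu_j$ letters. So there are $(2n)!!/\prod_j\mu_j$ choices.

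\emph{A branch point.} Suppose that all choices to the left of $p_i$ have been made. The edges just to the left of $p_i$ are then labelled bijectively by the cycles of $\rho_{i-1}$. We read off from Lemma \ref{lem-moves} the choices for $\eta_i$ together with the labels of the edges starting over $p_i$.
\begin{itemize}
\item \emph{Join.} Choose which of the two vertices carries the letters of $\eta_i$, and let $e,e'$ be its incoming edges. Since $e'\neq\iota e$, we may take any letter of $c_e$ and any letter of $c_{e'}$. The outgoing labels are then determined. This gives $2\,\omega(e)\,\omega(e')$ choices.
\item \emph{Cut.} Choose which of the two vertices carries the letters of $\eta_i$. Let $e$ be its incoming edge and $f,f'$ its outgoing edges. Exactly one letter $x$ of $\eta_i$ will lie in $c_f$. It can be any letter of $c_e$, and it determines everything else: we must write $c_e=(uv)$, where $u$ starts with $x$ and has $\omega(f)$ letters; then $c_f=(u)$, $c_{f'}=(v)$, and $\eta_i$ exchanges the first letters of $u$ and $v$. This gives $2\,\omega(e)$ choices.
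\item \emph{Twist.} Let $e,\iota e$ be the edges entering the vertex $V$. Then $\eta_i=(x\;y)$, where $x$ is any letter of $c_e$ and $y$ is any letter of $c_e^*$ other than $\bar x$. The two resulting cycles can be placed on the two outgoing edges in either order. This gives $2\,\omega(e)\,(\omega_V-1)$ choices.
\end{itemize}

Whatever the earlier choices were, the branch point thus contributes a factor $2$, the weights of the edges of $\Gamma/\iota$ that stop over it, and a factor $\omega_V-1$ if it is a twist. As $\Gamma$ is connected and $b\ge1$, every left end stops at a vertex. So the edges of $\Gamma/\iota$ that stop over some branch point are exactly the bounded edges and the left ends. The weights of the latter cancel the denominator $\prod_j\mu_j$, and we obtain
\[
N=(2n)!!\cdot2^b\prod_V(\omega_V-1)\prod_e\omega(e)=(2n)!!\cdot|\Aut(\pi)|\cdot\mult(\pi).\qedhere
\]
\end{proof}

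\begin{theorem}[Correspondence Theorem, {\cite[Theorem 22]{HM24a}}]\label{thm-corr}
For every $g\ge0$ and all partitions $\mu,\nu$ of a positive integer $n$, we have
\[
\tilde h_g(\mu,\nu)=\tilde h_g^{\trop}(\mu,\nu).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem-graph}, every $T\in C_g(\mu,\nu)$ gives a twisted tropical cover $\Gamma_T$ of type $(g,\mu,\nu)$. Summing Proposition \ref{prop-count} over all isomorphism classes of such covers yields $|C_g(\mu,\nu)|=(2n)!!\cdot\tilde h_g^{\trop}(\mu,\nu)$.
\end{proof}

\begin{example}
Consider the cover of type $(0,(4),(2,2))$ with a cut over $p_1$ and a twist over $p_2$. It arises from
\[
\rho_0=(1\,2\,3\,4)(\bar4\,\bar3\,\bar2\,\bar1),\qquad\eta_1=(1\;3),\qquad\eta_2=(1\;\bar2).
\]
The first step cuts $(1\,2\,3\,4)$ into $(1\,2)$ and $(3\,4)$. The second is a twist with $u=1\,2$ and $v$ empty. It leaves the permutation unchanged, but it makes the graph connected. The cover has
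\[
N=\frac{8!!}{4}\cdot(2\cdot4)\cdot(2\cdot2\cdot1)=3072
\]
labellings and four automorphisms, so it accounts for $768$ tuples. A direct count agrees: there are $48$ choices for $\rho_0$, then $4$ for $\eta_1$ and $4$ for $\eta_2$.
\end{example}

\begin{remark}[Disconnected covers]
The same proof applies if transitivity and connectedness are both dropped (compare \cite[Remark 6]{HM24a}). The only change is that a pair of left ends of weight $\mu_j$ may never reach a vertex. Its factor $1/\mu_j$ is then not cancelled, and it multiplies the expression for $\mult(\pi)$ in Definition \ref{def-trop}.
\end{remark}

\end{document}
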